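\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[The gradient estimate on generalized necks]{A short proof of the gradient estimate for harmonic maps on generalized neck domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's upper bound for the energy density of a bubbling sequence of harmonic maps on a generalized neck domain. After a M\"obius transformation, the bound follows from the Cauchy integral formula and an elementary lemma on rational functions with real residues. Neither ghost bubbles nor three circle estimates are needed.
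\end{abstract}

\maketitle

\section{Introduction}

Fix a closed Riemannian manifold $N$, regarded as a submanifold of $\Real^p$. Write $B(x,r)$ for an open disk in $\Real^2=\Cx$, and put $B=B(0,1)$. Consider harmonic maps $u_i:B\to N$ such that

(U1) $\sup_i\int_B\abs{\nabla u_i}^2<\infty$;

(U2) $u_i$ converges smoothly away from the origin, and energy concentrates at the origin.

A bubble is a sequence $(x_i,\lambda_i)\to(0,0)$ for which $u_i(x_i+\lambda_i y)$ tends to a nonconstant harmonic map, smoothly away from finitely many concentration points. As in \cite[Section 2.2]{Yin20}, the scale $\lambda_i$ is normalized so that these points lie in $\set{\abs{y}\le 1}$. Given bubbles $(x_i^{(j)},\lambda_i^{(j)})$, $j=1,\dots,l$, and $\delta\in(0,1)$, set
\[
\Omega_i(\delta)=B(0,\delta)\setminus\bigcup_{j=1}^l B(x_i^{(j)},\delta^{-1}\lambda_i^{(j)}).
\]
Following Yin \cite{Yin20}, we call $\Omega_i=\Omega_i(\delta)$ a {\it generalized neck domain} if

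(O1) $\sum_j x_i^{(j)}=0$;

(O2) for each $R>0$, the $l$ disks $B(x_i^{(j)},R\lambda_i^{(j)})$ are pairwise disjoint once $i$ is large;

(O3) $\int_{\Omega_i}\abs{\nabla u_i}^2<\varepsilon_0$ once $i$ is large, where $\varepsilon_0=\varepsilon_0(N)$ is the constant of the $\varepsilon$-regularity theorem.

The holes may approach one another at many different rates. Such clusters are recorded in the bubble tree by constant maps, called ghost bubbles. Our purpose is to give a new proof of the main theorem of \cite{Yin20}.

\begin{thm}[Theorem 1.2 of \cite{Yin20}]\label{thm:main}
Let $u_i$ satisfy (U1) and (U2), and let $\Omega_i$ be a generalized neck domain. Then $\abs{\nabla u_i}_{\tilde g_i}\le C$ on $\Omega_i$, where $C$ is independent of $i$ and
\[
\tilde g_i=\Big(1+\sum_{j=1}^l\frac{(\lambda_i^{(j)})^2}{|z-x_i^{(j)}|^4}\Big)\abs{dz}^2 .
\]
\end{thm}

We deduce it from an estimate for a single map, whose constants do not depend on the positions or the sizes of the holes.

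\begin{thm}\label{thm:single}
For each $l\ge1$ there are $\varepsilon_1=\varepsilon_1(N,l)>0$ and $C(l)$ with the following property. Let $B(x_j,4r_j)$, $j=1,\dots,l$, be disjoint disks in $B(0,1/4)$, and put
\[
\Omega=\overline B\setminus\bigcup_{j=1}^l B(x_j,r_j),\qquad \rho(z)=\min_j\abs{z-x_j}.
\]
If a smooth harmonic map $u:\overline B\to N$ satisfies $\rho\abs{\nabla u}\le\varepsilon$ on $\Omega$ for some $\varepsilon\in(0,\varepsilon_1]$, then
\begin{equation}\label{eqn:single}
\abs{\nabla u}\le C(l)\,\varepsilon\, W\quad\text{on }\Omega,\qquad\text{where}\quad W(z)=1+\sum_{j=1}^l\frac{r_j}{\abs{z-x_j}^2}.
\end{equation}
\end{thm}

The proof in \cite{Yin20} cuts $\Omega_i$ into cylinders and ghost bubble domains, and compares $\tilde g_i$ with a metric adapted to this decomposition. It establishes a three circle lemma on the ghost bubble domains, using unique continuation and the energy identity. It then finds a path to the boundary along which the energy grows, and sharpens the growth rate by repeated ODE comparison. The resulting theorem is applied there to the index and nullity of $u_i$. The bound on index plus nullity was later proved in other ways by Da Lio, Gianocca and Rivi\`ere \cite{DGR} and by Hirsch and Lamm \cite{HL}. Their neck estimates concern annuli and have a non-sharp exponent, so they do not give Theorem \ref{thm:main}.

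Our argument treats the whole domain at once. To estimate $\nabla u(z_0)$, we send $z_0$ to infinity. The holes, including the exterior of $B$, then lie within distance $O(W(z_0))$ of a set $S$ of $l+1$ points, and it suffices to show that the gradient decays like $\operatorname{dist}(\cdot,S)^{-2}$. The Cauchy formula gives this decay up to a sum of simple poles. The residues are real vectors, because the Laplacian of the map is real. On the other hand, the bound on the Hopf differential keeps the complex gradient close to the null cone of $\Cx^p$, and this cone contains no nonzero real vector. Lemma \ref{lem:poles} concludes from these two facts that the sum of poles decays quadratically as well.

Several ingredients have precedents. The use of the Hopf differential on a neck goes back to Sacks and Uhlenbeck \cite{SU}. The closest arguments known to us concern a single annulus. Yin \cite{Yin19} solves a Poisson equation there and controls the coefficient of $\log\abs z$ by the Pohozaev identity, which yields the case of one bubble. Wang, Wei and Zhang \cite{WWZ} bound a residue by means of its imaginary part and the Hopf differential. Lemma \ref{lem:poles} takes the place of this step when there are several poles, and its merging of nearest points is in the spirit of the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}. Combining a representation formula with a weighted supremum is a familiar device in blow-up analysis; see \cite{DHR,Lau}. The inversion is suggested by Painlev\'e's bound for the derivative at infinity of a bounded holomorphic function in terms of the radii of the omitted disks; see \cite{Gar}.

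Section \ref{sec:neck} checks the hypothesis of Theorem \ref{thm:single} on a generalized neck domain. Section \ref{sec:decay} contains the two decay estimates, and Section \ref{sec:proof} derives both theorems from them.

\section{A first bound on the generalized neck domain}\label{sec:neck}

Let $\partial$ and $\dbar$ be the usual complex derivatives. For an $\Real^p$-valued map we have $\abs{\nabla u}=2\abs{\partial u}$ and $\Delta u=4\dbar\partial u$. The dot denotes the complex {\it bilinear} product on $\Cx^p$, and $\abs{\,\cdot\,}$ the Hermitian norm. If $u$ is harmonic, then $\Delta u$ is normal to $N$ and quadratic in $\nabla u$. Hence, with $K=K(N)>0$,
\begin{equation}\label{eqn:hm}
|\dbar\partial u|\le K\abs{\partial u}^2\qquad\text{and}\qquad \dbar(\partial u\cdot\partial u)=0 .
\end{equation}
Apart from \eqref{eqn:hm}, we need only two classical facts about harmonic maps \cite{SU}.

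(F1) ($\varepsilon$-regularity) There is $\varepsilon_0(N)>0$ such that a harmonic map $u:B(x,s)\to N$ with $E=\int\abs{\nabla u}^2\le\varepsilon_0$ satisfies $s^k|\nabla^k u|\le C(N,k)E^{1/2}$ on $B(x,s/2)$ for all $k\ge1$.

(F2) (Removable singularities) A harmonic map of finite energy from a punctured disk to $N$ extends to a smooth harmonic map on the disk.

They enter through the following standard rescaling argument. Put $\rho_i(z)=\min_j|z-x_i^{(j)}|$.

\begin{lem}\label{lem:small}
In the setting of Theorem \ref{thm:main}, for every $\varepsilon>0$ there is $\sigma\in(0,\delta)$ such that $\rho_i\abs{\nabla u_i}\le\varepsilon$ on $\Omega_i(\sigma)$ for all large $i$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $z_i\to0$ such that $\lambda_i^{(j)}/|z_i-x_i^{(j)}|\to0$ for every $j$ and $s_i\abs{\nabla u_i(z_i)}>\varepsilon$, where $s_i=\rho_i(z_i)\to0$. In the coordinate $y=(z-z_i)/s_i$, the holes of $\Omega_i$ have centers $y_i^{(j)}$ with $|y_i^{(j)}|\ge1$ and radii $o(|y_i^{(j)}|)$. Along a further subsequence, each hole either shrinks to a nonzero point or leaves every compact set. Thus there is a finite set $P\not\ni0$ such that each compact subset of $\Cx\setminus P$ eventually lies in the rescaled $\Omega_i$.

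By (O3) and (F1), a subsequence of $u_i(z_i+s_iy)$ converges locally smoothly on $\Cx\setminus P$ to a harmonic map $\omega$ with energy at most $\varepsilon_0$ and $\abs{\nabla\omega(0)}\ge\varepsilon$. By (F2), $\omega$ is harmonic on $\Cx$. Applying (F1) on $B(0,s)$ and letting $s\to\infty$ gives $\nabla\omega(0)=0$, a contradiction.
\end{proof}

\section{Two decay estimates}\label{sec:decay}

Throughout this section, $S=\set{\xi_1,\dots,\xi_n}$ is a set of $n\ge1$ distinct points of $\Cx$, and $d(\zeta)=\operatorname{dist}(\zeta,S)$.

\subsection{Rational functions with real residues}

For $X\in\Cx^p$, let $\nu(X)$ be the distance from $X$ to the null cone
\[
\set{Z\in\Cx^p: Z\cdot Z=0}=\set{x+\sqrt{-1}\,y:\ x,y\in\Real^p,\ \abs x=\abs y,\ x\perp y}.
\]
The function $\nu$ is $1$-Lipschitz, and $\nu(tX)=\abs t\nu(X)$ for $t\in\Cx$. Moreover,
\begin{equation}\label{eqn:nu}
\nu(X)\le\abs{X\cdot X}^{1/2}\le\abs X\quad (X\in\Cx^p),\qquad \nu(a)\ge\tfrac12\abs a\quad(a\in\Real^p).
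\end{equation}
For the first inequality, we may assume $X\cdot X\neq 0$, and then $X\cdot X>0$ after multiplying $X$ by a unit scalar. So $X=x+\sqrt{-1}\,y$ with $x\perp y$ and $\abs x>\abs y$. Shortening $x$ to length $\abs y$ gives a null vector at distance $\abs x-\abs y\le(\abs x^2-\abs y^2)^{1/2}$ from $X$. For the last inequality, if $Z=x+\sqrt{-1}\,y$ is null, then $\abs a\le\abs{a-x}+\abs y\le2\abs{a-Z}$.

\begin{lem}\label{lem:poles}
Let $f(\zeta)=\sum_{k=1}^n a_k/(\zeta-\xi_k)$ with $a_k\in\Real^p$. If $\nu(f)\le\beta d^{-2}$ on $\Cx\setminus S$, then $\abs f\le A_n\beta d^{-2}$ on $\Cx\setminus S$, where $A_n$ depends only on $n$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=1$, then \eqref{eqn:nu} gives $\abs{a_1}\le2\beta/d$ on $\Cx\setminus S$. So $a_1=0$, and we may take $A_1=0$.

Let $n\ge2$, let $m=\max_k\abs{a_k}$, and let $D$ be the least distance between two points of $S$. Take $\zeta$ at distance $s=D/(4n)$ from a point $\xi_k$ with $\abs{a_k}=m$. The other points of $S$ are at distance at least $(4n-1)s$ from $\zeta$, so
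\[
\frac{\beta}{s^2}\ge\nu(f(\zeta))\ge\frac{m}{2s}-\frac{(n-1)m}{(4n-1)s}\ge\frac m{4s}.
\]
Hence $mD\le16n\beta$.

Number the points so that $\abs{\xi_n-\xi_{n-1}}=D$. Let $\hat f$ be obtained from $f$ by replacing $a_n/(\zeta-\xi_n)$ with $a_n/(\zeta-\xi_{n-1})$. Its residues are still real, and
\begin{equation}\label{eqn:merge}
|f-\hat f|=\frac{\abs{a_n}D}{\abs{\zeta-\xi_n}\abs{\zeta-\xi_{n-1}}}\le\frac{16n\beta}{d^2}.
\end{equation}
The distance $\hat d$ to $S\setminus\set{\xi_n}$ satisfies $d\le\hat d\le d+D$. Where $\hat d\ge2D$, we have $d\ge\hat d/2$, and \eqref{eqn:merge} gives $\nu(\hat f)\le4(16n+1)\beta\hat d^{-2}$. Where $0<\hat d<2D$, we have
\[
\nu(\hat f)\le|\hat f|\le nm\,\hat d^{-1}\le 2nmD\,\hat d^{-2}\le 32n^2\beta\,\hat d^{-2}.
\]
In both cases $\nu(\hat f)\le33n^2\beta\hat d^{-2}$. By the induction hypothesis, $|\hat f|\le33n^2A_{n-1}\beta\hat d^{-2}$. Since $\hat d\ge d$, this and \eqref{eqn:merge} prove the lemma with $A_n=33n^2A_{n-1}+16n$.
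\end{proof}

\subsection{Quadratic decay away from a finite set}

\begin{prop}\label{prop:decay}
There is $C_n$, depending only on $n$, with the following property. Let $K,r,\eta>0$ with $4C_nK\eta\le1$. Let $v:\Cx\to\Real^p$ be smooth, with $\partial v=O(\abs\zeta^{-2})$ at infinity, and suppose that

(V1) $d\abs{\partial v}+d^2|\dbar\partial v|\le\eta$ on $\Cx$;

(V2) $|\dbar\partial v|\le K\abs{\partial v}^2$ and $\abs{\partial v\cdot\partial v}^{1/2}\le\eta r d^{-2}$ on $\set{d>r}$.

\noindent Then $d^2\abs{\partial v}\le2C_n\eta r$ on $\Cx$.
\end{prop}

\begin{proof}
The number $M=\sup d^2\abs{\partial v}$ is finite. The function $g=\dbar\partial v=\frac14\Delta v$ takes values in $\Real^p$ and is $O(\abs\zeta^{-4})$ at infinity. By (V1) and (V2), we have $d^2\abs g\le h(d)$ off $S$, where
\[
h(t)=\eta\,\mathbf 1_{(0,r]}(t)+K\min(\eta,M/t)^2 .
\]
Put
\[
\beta=\int_0^\infty h(t)\,dt=\eta r+2K\eta M .
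\]
Since $h$ is nonincreasing, $h(t)\le\beta/t$.

As $\partial v$ vanishes at infinity, the Cauchy--Pompeiu formula reads
\[
\partial v(\zeta)=\frac1\pi\int_\Cx\frac{g(w)}{\zeta-w}\,dA(w).
\]
Partition $\Cx$ into Borel sets $V_1,\dots,V_n$ such that $d(w)=\abs{w-\xi_k}$ on $V_k$, and define
\[
a_k=\frac1\pi\int_{V_k}g\,dA\in\Real^p,\qquad f(\zeta)=\sum_{k=1}^n\frac{a_k}{\zeta-\xi_k}.
\]
From $\frac1{\zeta-w}-\frac1{\zeta-\xi_k}=\frac{w-\xi_k}{(\zeta-\xi_k)(\zeta-w)}$ we get, for $\zeta\notin S$,
\[
\abs{\partial v(\zeta)-f(\zeta)}\le\sum_{k=1}^n\frac1{\pi\abs{\zeta-\xi_k}}\int_\Cx\frac{h(\abs{w-\xi_k})}{\abs{w-\xi_k}\abs{\zeta-w}}\,dA(w).
\]
Consider the $k$-th integral, and let $s=\abs{\zeta-\xi_k}$. The region $\abs{w-\zeta}\ge s/2$ contributes at most $(2/s)\cdot2\pi\beta$, by polar coordinates at $\xi_k$. On $B(\zeta,s/2)$ we have $t=\abs{w-\xi_k}\ge s/2$, so $h(t)/t\le4\beta/s^2$, and this disk contributes at most $(4\beta/s^2)\cdot\pi s$. The integral is therefore at most $8\pi\beta/s$, and
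\begin{equation}\label{eqn:error}
\abs{\partial v-f}\le8n\beta d^{-2}.
\end{equation}

Next, \eqref{eqn:nu} gives $\nu(\partial v)\le\eta rd^{-2}\le\beta d^{-2}$ on $\Cx\setminus S$: use (V2) where $d>r$ and (V1) where $d\le r$. By \eqref{eqn:error}, $\nu(f)\le(8n+1)\beta d^{-2}$. Lemma \ref{lem:poles} and \eqref{eqn:error} now yield
\[
M\le C_n\beta=C_n\eta r+2C_nK\eta M,\qquad C_n:=(8n+1)A_n+8n .
\]
The last term is at most $M/2$, so $M\le2C_n\eta r$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{The estimate for a single map}

We prove Theorem \ref{thm:single} by cutting $u$ off near $\partial\Omega$ and inverting. We may assume $K\varepsilon_1\le1$, so that $\rho^2|\dbar\partial u|\le\varepsilon$ on $\Omega$ by \eqref{eqn:hm}. The function $\partial u\cdot\partial u$ is holomorphic on all of $B$, and $\abs{\partial u}\le\varepsilon$ on the unit circle, where $\rho\ge3/4$. By the maximum principle,
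\begin{equation}\label{eqn:hopf}
\abs{\partial u\cdot\partial u}\le\varepsilon^2\qquad\text{on }B.
\end{equation}

{\bf Step 1: cutting off.} The set $\Omega$ is the disjoint union of the annuli
\[
T_0=\set{3/4\le\abs z\le1},\qquad T_j=\set{r_j\le\abs{z-x_j}\le2r_j}\quad(1\le j\le l)
\]
and the open set $G=\set{\abs z<3/4,\ \abs{z-x_j}>2r_j\text{ for all }j}$. We have $1/2\le\rho\le5/4$ on $T_0$, and $r_j\le\rho\le2r_j$ on $T_j$ for $j\ge1$. So the oscillation of $u$ on each annulus is at most a universal multiple of $\varepsilon$.

For $0\le j\le l$, let $q_j$ be a value of $u$ on $T_j$. Choose a smooth radial function $\chi_j:T_j\to[0,1]$ that equals $1$ near the circle adjacent to $G$ and $0$ near the other circle, with $\rho\abs{\nabla\chi_j}+\rho^2\abs{\Delta\chi_j}$ universally bounded. Replace $u$ on $T_j$ by $q_j+\chi_j(u-q_j)$, and continue by the constant $q_j$ on the adjacent component of $\Cx\setminus\Omega$. This gives a smooth map $\tilde u:\Cx\to\Real^p$ that equals $u$ on $G$ and is constant outside $B$. By the product rule, there is a universal constant $c\ge1$ with
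\begin{equation}\label{eqn:cut}
\rho\abs{\partial\tilde u}+\rho^2|\dbar\partial\tilde u|\le c\,\varepsilon\qquad\text{on }\Cx.
\end{equation}

{\bf Step 2: inversion.} Fix $z_0\in\Omega$. If $\abs{z_0}\ge1/2$, then $\rho(z_0)\ge1/4$. If $\abs{z_0-x_j}\le3r_j$ for some $j$, then $\rho(z_0)\ge r_j$. In either case $\abs{\nabla u(z_0)}\le\varepsilon/\rho(z_0)\le9\varepsilon W(z_0)$. So assume that $\abs{z_0}<1/2$ and $\abs{z_0-x_j}>3r_j$ for all $j$; in particular $z_0\in G$. Write $z=z_0+1/\zeta$, and put
\[
v(\zeta)=\tilde u(z),\qquad \xi_j=\frac1{x_j-z_0},\qquad S=\set{\xi_1,\dots,\xi_l,0},\qquad d=\operatorname{dist}(\cdot,S).
\]
The map $v$ is constant near $\zeta=0$, hence smooth on $\Cx$, and
\begin{equation}\label{eqn:chain}
\partial v(\zeta)=-\zeta^{-2}\,\partial\tilde u(z),\qquad\dbar\partial v(\zeta)=\abs\zeta^{-4}\,\dbar\partial\tilde u(z).
\end{equation}
In particular $\partial v=O(\abs\zeta^{-2})$ at infinity. We check (V1) and (V2) with $\eta=4c\varepsilon$ and $r=6W(z_0)$.

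Both $\abs\zeta$ and $\abs{\zeta-\xi_j}$ are at least $d(\zeta)$, and one of them is at least $\abs{\xi_j}/2$. Hence
\[
\abs\zeta^2\abs{z-x_j}=\frac{\abs\zeta\abs{\zeta-\xi_j}}{\abs{\xi_j}}\ge\frac{d(\zeta)}2\qquad\text{for every }j.
\]
That is, $d(\zeta)\le2\abs\zeta^2\rho(z)$. With \eqref{eqn:cut} and \eqref{eqn:chain}, this gives (V1).

If $\abs z\ge3/4$, then $\abs\zeta\le4\le r$. If $\abs{z-x_j}\le2r_j$, then $\abs{z-z_0}\ge\abs{x_j-z_0}/3$, so
\[
\abs{\zeta-\xi_j}=\frac{\abs{z-x_j}}{\abs{z-z_0}\abs{x_j-z_0}}\le\frac{6r_j}{\abs{x_j-z_0}^2}\le r.
\]
Thus $d(\zeta)>r$ forces $z\in G$, where $\tilde u=u$. At such points \eqref{eqn:hm}, \eqref{eqn:hopf} and \eqref{eqn:chain} give $|\dbar\partial v|\le K\abs{\partial v}^2$ and $\abs{\partial v\cdot\partial v}^{1/2}\le\varepsilon\abs\zeta^{-2}\le\eta rd^{-2}$. This is (V2).

Take $\varepsilon_1=(16cKC_{l+1})^{-1}$. Then Proposition \ref{prop:decay} applies with $n=l+1$, and
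\[
\abs{\partial u(z_0)}=\lim_{\zeta\to\infty}d(\zeta)^2\abs{\partial v(\zeta)}\le2C_{l+1}\eta r=48\,c\,C_{l+1}\,\varepsilon\,W(z_0).
\]
This proves Theorem \ref{thm:single}. \qed

\subsection{The estimate for the sequence}

We now prove Theorem \ref{thm:main}. Each $u_i$ is smooth on $\overline{B(0,\delta)}$, so we need only consider large $i$. Let $\sigma$ be given by Lemma \ref{lem:small} for $\varepsilon=\varepsilon_1(N,l)$. By (O2), Theorem \ref{thm:single} applies for large $i$ to the map $z\mapsto u_i(\sigma z)$, with $x_j=\sigma^{-1}x_i^{(j)}$ and $r_j=\sigma^{-2}\lambda_i^{(j)}$. Scaling back, we obtain
\begin{equation}\label{eqn:final}
\abs{\nabla u_i(z)}\le C\Big(1+\sum_{j=1}^l\frac{\lambda_i^{(j)}}{|z-x_i^{(j)}|^2}\Big)
\end{equation}
on $\Omega_i(\sigma)$, with $C$ independent of $i$.

The rest of $\Omega_i$ consists of $l+1$ annuli. On $\set{\sigma\le\abs z<\delta}$, the gradients are uniformly bounded by (U2). On $\{\delta^{-1}\lambda_i^{(j)}\le|z-x_i^{(j)}|<\sigma^{-1}\lambda_i^{(j)}\}$ we have $\abs{\nabla u_i}\le C/\lambda_i^{(j)}$, because $u_i(x_i^{(j)}+\lambda_i^{(j)}y)$ converges smoothly on $\set{\delta^{-1}\le\abs y\le\sigma^{-1}}$. So \eqref{eqn:final} holds on all of $\Omega_i$ after enlarging $C$. By the Cauchy--Schwarz inequality, $\abs{\nabla u_i}_{\tilde g_i}\le C\sqrt{l+1}$ on $\Omega_i$. \qed

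\begin{rem}
The proof of Theorem \ref{thm:single} uses harmonicity only through \eqref{eqn:hm}. That theorem therefore holds for every smooth map $u:\overline B\to\Real^p$ satisfying \eqref{eqn:hm}, with $\varepsilon_1$ depending only on $K$ and $l$.
\end{rem}

\end{document}
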